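\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,cite}
\usepackage[left=2.2cm,right=2.2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\mathrm I}
\newcommand{\bx}{\bm\xi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\sL}{\mathsf L}
\allowdisplaybreaks

\begin{document}

\title[The four-dimensional Brezis--Nirenberg problem]
{Spectral asymptotics and Morse indices of arbitrary concentrating solutions to the Brezis--Nirenberg problem in dimension $4$}
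\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized spectrum at positive solutions of
\[
-\Delta u=u^3+\epsilon u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\]
as $\epsilon\to0^+$, in an arbitrary smooth bounded domain $\Om\subset\R^4$. For $m$-bubble solutions, Cingolani, Yang and Zhao found the leading corrections to the first $6m$ eigenvalues, assuming that the least eigenvalue $\Lambda$ of the Green--Robin matrix is positive at the concentration points. In that case we determine the corrections up to exponentially small errors. We then remove the assumption. Their Morse index bounds hold for every blow-up sequence, and at every nondegenerate critical point of $\Lambda$ the concentrating solution is nondegenerate and unique. When $\Lambda=0$ at such a point, the common dilation eigenvalue gains a factor $\log(1/\epsilon)$. The proof also shows that, in every domain, the number of positive solutions with a given Morse index and nullity does not depend on $\epsilon$ once $\epsilon$ is small.
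\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Om\subset\R^4$ be a smooth bounded domain. We are concerned with the Brezis--Nirenberg problem
\begin{equation}\label{BN}
-\Delta u=u^3+\epsilon u,\quad u>0\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om.
\end{equation}
It is solvable for $0<\epsilon<\lambda_1(\Om)$ by \cite{BN}, while for $\epsilon=0$ solvability depends on the domain \cite{Poh,BC}. Solutions may concentrate as $\epsilon\to0$. The one-bubble case was analysed by Han \cite{Han} and Rey \cite{Rey}. In dimension four, solutions with one or several bubbles were constructed by Pistoia and Rocci \cite{PR} and by Pistoia, Rago and Vaira \cite{PRV}. K\"onig and Laurain \cite{KL} proved that every unbounded sequence splits, along a subsequence, into finitely many separated bubbles. The centers converge to a critical point $\bx^0$ of the least eigenvalue $\Lambda$ of the Green--Robin matrix, and $\Lambda(\bx^0)\ge0$. If $\Lambda(\bx^0)>0$, the widths are exponentially small in $1/\epsilon$. The \emph{threshold case} $\Lambda(\bx^0)=0$ is not excluded in \cite{KL}, where only a one-sided bound on the rate is obtained for it.

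The Morse index and the nullity of a solution are read from the eigenvalues $\mu_1\le\mu_2\le\cdots$ of
\begin{equation}\label{EV}
-\Delta w=\mu(3u^2+\epsilon)w,\qquad w\in H^1_0(\Om),
\end{equation}
as $\ind(u)=\#\{\ell:\mu_\ell<1\}$ and $\nul(u)=\#\{\ell:\mu_\ell=1\}$. Such questions were studied for slightly subcritical equations in \cite{BLR,GP,CKL}, and for Brezis--Nirenberg problems in higher dimensions or with superlinear perturbations in \cite{Tak,YZ}. The work closest to ours is that of Cingolani, Yang and Zhao \cite{CYZ}. For $m$-bubble solutions of \eqref{BN} of width $\rho$, with $\Lambda(\bx^0)>0$, they computed the leading corrections to $\mu_1,\dots,\mu_{6m}$. These have orders $\rho^2$, $\rho^4$ and $\epsilon\rho^2$. They deduced that
\begin{equation}\label{morse}
m+n_-(\cH)\le\ind(u_\epsilon)\le\ind(u_\epsilon)+\nul(u_\epsilon)\le m+n_-(\cH)+n_0(\cH),
\qquad \cH=D^2\Lambda(\bx^0).
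\end{equation}
Here $n_-,n_0,n_+$ count negative, zero and positive eigenvalues.

Two questions remain. First, a zero eigenvalue of $\cH$ gives in \cite{CYZ} only $\mu_\ell-1=o(\rho^4)$, which leaves the sign undecided. Second, the threshold case is not covered. There the term that makes the common dilation a positive direction is smaller than the error in the expansion. The purpose of this paper is to address both questions.

\subsection{Main results}
Let $U_{\delta,\xi}(x)=2\sqrt2\,\delta/(\delta^2+|x-\xi|^2)$ and $U=U_{1,0}$. For $0\le\epsilon<\lambda_1(\Om)$, let $G_\epsilon$ be the Dirichlet Green function of $-\Delta-\epsilon$, and put
\[
\beta=\frac{\epsilon}{8\pi^2},\qquad
\tau_\epsilon(x)=\lim_{y\to x}\Big(\frac1{4\pi^2|x-y|^2}-\beta\log|x-y|-G_\epsilon(x,y)\Big).
\]
For a configuration $\bx=(\xi_1,\dots,\xi_m)$ of distinct points of $\Om$, let $M_\epsilon(\bx)$ be the matrix with diagonal entries $\tau_\epsilon(\xi_i)$ and off-diagonal entries $-G_\epsilon(\xi_i,\xi_j)$. Define
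\begin{equation}\label{Lam}
J_\epsilon(t,\bx)=t^TM_\epsilon(\bx)t+\beta\sum_it_i^2\log t_i,\qquad
\Lambda_\epsilon(\bx)=\min_{|t|=1,\ t_i\ge0}J_\epsilon(t,\bx).
\end{equation}
Then $M_0$ is the Green--Robin matrix and $\Lambda_0=\Lambda$. For small $\epsilon$ the minimizer $e_\epsilon(\bx)$ is unique, and $e_\epsilon$ and $\Lambda_\epsilon$ are real analytic in $(\epsilon,\bx)$; see Lemma~\ref{analytic}.

A sequence of solutions $u_\epsilon$, with $\epsilon\to0^+$, \emph{concentrates at $\bx^0$} if $u_\epsilon^4\,dx$ converges weakly to the sum of point masses of size $\int U^4$ at $\xi_1^0,\dots,\xi_m^0$. By \cite{KL}, every sequence that is unbounded in $L^\infty$ has such a subsequence. Let $\xi_{i,\epsilon}$ be the maximum point of $u_\epsilon$ near $\xi_i^0$, and set
\begin{equation}\label{param}
\delta_i=\frac{2\sqrt2}{u_\epsilon(\xi_{i,\epsilon})},\qquad
\rho^2=\sum_i\delta_i^2,\qquad t_i=\frac{\delta_i}\rho,\qquad s=\log\frac1\rho,\qquad \gamma=\rho^2s.
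\end{equation}
With $D_t=\diag(t_i)$ and $\mathsf D=\diag(t_1\Id_4,\dots,t_m\Id_4)$, define three symmetric matrices by
\begin{align*}
\mathcal A_\epsilon&=D_t\Big(M_{\epsilon/3}(\bx_\epsilon)-\tfrac13\Lambda_\epsilon(\bx_\epsilon)\Id+\tfrac\beta3\diag(1+\log t_i)\Big)D_t,\\
\mathcal B_\epsilon&=\mathsf D\,D^2\Lambda_\epsilon(\bx_\epsilon)\,\mathsf D,\\
b^T\mathcal S_\epsilon b&=\sum_{i<j}G_\epsilon(\xi_{i,\epsilon},\xi_{j,\epsilon})t_it_j(b_i-b_j)^2+\beta\sum_it_i^2b_i^2\qquad(b\in\R^m).
\end{align*}
We write $\lambda_j(\cdot)$ for the eigenvalues of a symmetric matrix, in nondecreasing order.

\begin{thm}\label{T1}
Let $u_\epsilon$ concentrate at $\bx^0$. Then
\begin{equation}\label{balance}
\beta\big(s-\tfrac32\big)=\Lambda_\epsilon(\bx_\epsilon)+O(\gamma),\qquad
\nabla\Lambda_\epsilon(\bx_\epsilon)=O(\gamma),\qquad t=e_\epsilon(\bx_\epsilon)+O(\gamma),
\end{equation}
and
\begin{equation}\label{amp}
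\mu_j=\tfrac13+4\pi^2\rho^2\big(\lambda_j(\mathcal A_\epsilon)+O(\gamma)\big),\qquad1\le j\le m.
\end{equation}
If $\Lambda(\bx^0)>0$, then $\gamma\le e^{-c/\epsilon}$ for some $c>0$, and
\begin{align}
\mu_{m+j}&=1+10\pi^2\rho^4\big(\lambda_j(\mathcal B_\epsilon)+O(\gamma)\big),&&1\le j\le4m,\label{tra}\\
\mu_{5m+j}&=1+20\pi^2\rho^2\big(\lambda_j(\mathcal S_\epsilon)+O(\gamma)\big),&&1\le j\le m.\label{dil}
\end{align}
\end{thm}

The eigenvalue expansions of \cite{CYZ} are the leading terms of \eqref{amp}--\eqref{dil}. For instance, $\lambda_1(\mathcal S_\epsilon)=\beta/m+O(\epsilon^2)$ gives their formula $\mu_{5m+1}=1+(\frac5{2m}+o(1))\epsilon\rho^2$. The matrices above depend analytically on $(\epsilon,t,\bx_\epsilon)$, so Theorem~\ref{T1} accounts for all further powers of $\epsilon$.

The next result treats the threshold case.

\begin{thm}\label{T2}
Let $u_\epsilon$ concentrate at $\bx^0$, with $\Lambda(\bx^0)=0$. Then $\epsilon=O(\rho^2)$,
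\begin{equation}\label{mu1}
\mu_1=\frac13+\Big(\frac1{3m}+o(1)\Big)\epsilon\rho^2\log\frac1\rho,
\end{equation}
and \eqref{dil} holds for $2\le j\le m$. The eigenvalues $\mu_{m+1},\dots,\mu_{5m+1}$ can be relabelled as $\mu_*,\hat\mu_1,\dots,\hat\mu_{4m}$ so that
\begin{equation}\label{tra0}
\mu_*=1+O(\rho^4s),\qquad
\hat\mu_j=1+10\pi^2\rho^4\big(\lambda_j(\mathcal B_\epsilon)+O(\rho s)\big).
\end{equation}
If $\cH$ is invertible, then
\begin{equation}\label{mustar}
\mu_*=1+\Big(\frac5{2m}+o(1)\Big)\epsilon\rho^2\log\frac1\epsilon .
\end{equation}
\end{thm}

Formula \eqref{mustar} needs no assumption on the concentration rate. It rests on the following description of the solution set. We call $(\ind(u),\nul(u))$ the \emph{type} of $u$.

\begin{thm}\label{T3}
\textup{(i)} There is $\epsilon_0(\Om)>0$ such that, for all $k,\nu\ge0$, the number of solutions of \eqref{BN} of type $(k,\nu)$, counted in $\{0,1,\dots,\infty\}$, is the same for all $\epsilon\in(0,\epsilon_0)$. It is finite if $\nu=0$.

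\textup{(ii)} Suppose that a sequence of type $(k,\nu)$ concentrates at $\bx^0$. Then there is a continuous branch of solutions of that type, defined for all small $\epsilon$ and concentrating at $\bx^0$. Along it, each of $\epsilon,\ \mu_{m+1}-1,\dots,\mu_{6m}-1$ either vanishes identically or is asymptotic to $c\rho^as^b$, with $c\ne0$ and $a,b\in\mathbb Q$.
\end{thm}

These theorems have the following consequences for the Morse index.

\begin{thm}\label{T4}
Let $u_\epsilon$ be any sequence concentrating at $\bx^0$, and let $\epsilon$ be small.

\textup{(i)} The bounds \eqref{morse} hold.

\textup{(ii)} If $\cH$ is invertible, then $\nul(u_\epsilon)=0$ and $\ind(u_\epsilon)=m+n_-(\cH)$. Moreover, two sequences concentrating at $\bx^0$, with the same values of $\epsilon$, eventually coincide.

\textup{(iii)} Let $\Lambda(\bx^0)>0$, with $\cH$ arbitrary. Suppose that, for all small $\epsilon>0$, the function $\Lambda_\epsilon$ has no degenerate critical point in a fixed neighborhood of $\bx^0$. Then $\Lambda_\epsilon$ has a critical point $\bx_\epsilon^*=\bx_\epsilon+O(\rho)$, and
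\[
\nul(u_\epsilon)=0,\qquad\ind(u_\epsilon)=m+n_-\big(D^2\Lambda_\epsilon(\bx_\epsilon^*)\big).
\]
\end{thm}

Outside cases (ii) and (iii) we do not obtain a formula for the index in terms of Green functions alone. We also do not decide in which domains the threshold case occurs, and we do not revisit the eigenfunction profiles of \cite{CYZ}.

\subsection{Main difficulties and proof strategy}\ 

\smallskip
\noindent\textbf{Exponentially small errors.}
With the usual projected bubbles, the remainder in the Lyapunov--Schmidt reduction has size $\epsilon\rho$. We project with $(-\Delta-\epsilon)^{-1}$ instead, as is customary in dimension three \cite{DDM}, and the remainder becomes $O(\rho^2)$. In coordinates that move with the centers, differentiation costs no power of $\rho$. The link between the Morse index and the reduced Hessian goes back to \cite{BLR}. We show that this Hessian gives each of the $5m$ eigenvalues near $1$ with a \emph{relative} error $O(\rho^2)$.

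\smallskip
\noindent\textbf{The threshold case.}
At the threshold we have no a priori bound on the number of terms needed to find the sign of the common dilation. We use a branch of solutions instead. If $\epsilon$ and $\int u^2$ both decrease along a branch, its tangent is a positive direction; this is the slope argument of stability theory \cite{GSS}. The difficulty is to produce a non-oscillating branch of the same type as a given sequence.

For this we match Cauchy data, in the manner of \cite{MP}, across necks whose length is a complex variable. The matching equations belong to a quasianalytic class of the kind introduced by Ilyashenko \cite{Il} for Dulac's problem. See \cite{Sp} for related Hardy fields, and \cite{Mou} for parameters and deformed integration paths. Branches are then selected by Weierstrass preparation and induction, following the pattern of \cite{DD}. A scheme of the same kind, with division by a leading monomial in the neck length, is used in \cite{Tree} to prove finiteness of energies near a two-sphere bubble tree. We prove here all the properties of the class that we need.

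\smallskip
Section~\ref{S2} contains preliminaries. Sections~\ref{S3} and \ref{S4} prove Theorems~\ref{T1} and \ref{T3}. Section~\ref{S5} proves Theorems~\ref{T4} and \ref{T2}.

\section{Notation and preliminaries}\label{S2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Dirichlet norm and product, and $\|\cdot\|_q$ for the $L^q$ norm. The index $\epsilon$ is often dropped. Put
\[
D(f,g)=\int_\Om(3u^2+\epsilon)fg,\qquad Q(f,g)=\langle f,g\rangle-D(f,g).
\]
Let $U_i=U_{\delta_i,\xi_i}$, $Z_{i0}=\delta_i\partial_{\delta_i}U_i$, and $Z_{ik}=\delta_i\partial_{\xi_{i,k}}U_i$ for $1\le k\le4$. Then $|Z_{ik}|\le U_i$. With integrals over $\R^4$,
\[
A=\int U^4=\frac{32\pi^2}3,\qquad c_3=\int U^3=8\sqrt2\,\pi^2,\qquad
3\int U_i^2Z_{ik}Z_{il}=g_1\Id_{kl},\quad g_1=\frac{32\pi^2}5 .
\]
Thus $c_3^2/(3A)=4\pi^2$ and $c_3^2/g_1=20\pi^2$.

The following result is contained in \cite[Theorem 1.1 and Proposition 2.1]{KL}.

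\begin{lem}\label{KL}
Let $u_\epsilon$ solve \eqref{BN}, with $\epsilon\to0^+$ and $\|u_\epsilon\|_\infty\to\infty$. Along a subsequence there are critical points $\xi_1,\dots,\xi_m$ of $u_\epsilon$, converging to distinct points of $\Om$, such that in the notation \eqref{param} we have $\rho\to0$, $t_i\ge c>0$, and
\[
\delta_iu_\epsilon(\xi_i+\delta_i\,\cdot)\to U\ \text{ in }C^1_{\rm loc}(\R^4),\qquad
u_\epsilon\le C\sum_iU_i\ \text{ in }\Om,\qquad \epsilon s\le C .
\]
\end{lem}

It follows that $\xi_i$ is the only maximum point of $u_\epsilon$ in a fixed ball about $\xi_i^0$, and that $\|u_\epsilon-\sum U_i\|_4\to0$. For a sequence concentrating at $\bx^0$ the conclusions hold without extraction, since the lemma applies to each subsequence. By a diagonal argument, the constants can be chosen to depend only on $\Om$ and $\bx^0$, once finitely many terms of the sequence are discarded.

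\begin{lem}\label{analytic}
For $(\epsilon,\bx)$ near $(0,\bx^0)$, the minimum in \eqref{Lam} is attained at a single point $e_\epsilon(\bx)$. This point has positive entries and is a nondegenerate minimum. Both $e_\epsilon(\bx)$ and $\Lambda_\epsilon(\bx)$ are real analytic in $(\epsilon,\bx)$, and $D^2\Lambda_\epsilon=J_{\xi\xi}-J_{\xi t}J_{tt}^{-1}J_{t\xi}$ at $t=e_\epsilon(\bx)$.
\end{lem}

Here and below, $t$-derivatives are taken in local coordinates on the unit sphere. They are absent if $m=1$.

\begin{proof}
The Frobenius method gives a fundamental solution of $-\Delta-\kappa$ of the form
\begin{equation}\label{Gamma}
\Gamma_\kappa(x)=\frac1{4\pi^2|x|^2}-\frac\kappa{8\pi^2}\,\jmath(\kappa|x|^2)\log|x|+\kappa^2|x|^2\,\tilde\jmath(\kappa|x|^2).
\end{equation}
Here $\jmath,\tilde\jmath$ are entire, and $\jmath(\kappa|x|^2)$ is the regular radial solution with $\jmath(0)=1$. The function $H_\kappa(x,y)=\Gamma_\kappa(x-y)-G_\kappa(x,y)$ is annihilated by $\Delta+\kappa$ in each variable and is holomorphic in $\kappa$. Hence it is real analytic in $(\kappa,x,y)$. Since $\tau_\kappa(x)=H_\kappa(x,x)$, the matrix $M_\epsilon(\bx)$ is real analytic.

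The off-diagonal entries of $M_0$ are negative. By the Perron--Frobenius theorem its least eigenvalue is simple, with a positive eigenvector. So $J_0(\cdot,\bx^0)$ has a unique minimum, which is interior and nondegenerate. The implicit function theorem gives the rest.
\end{proof}

Fix $r\in(0,1)$ such that the balls $B(\xi_i^0,4r)$ are disjoint and lie in $\Om$. From now on $\bx$ stays in a small closed ball about $\bx^0$. Put $B_i=B(\xi_i,r)$ and
\[
\bar U_i=\one_{B_i}U_i,\qquad \bar U=\sum_i\bar U_i,\qquad
l_{ik}(g)=3\int_{B_i}U_i^2Z_{ik}\,g,\qquad X=\bigcap_{i,k}\ker l_{ik}\subset H^1_0(\Om).
\]
The next lemma is a standard form of spectral decoupling; compare \cite[Theorem 1.2]{YZ}.

\begin{lem}\label{coarse}
Let $\epsilon,\delta_i\to0$, and let $u$ be any functions with $\|u-\bar U\|_4\to0$. Then
\[
\mu_1,\dots,\mu_m\to\tfrac13,\qquad\mu_{m+1},\dots,\mu_{6m}\to1,\qquad\liminf\mu_{6m+1}\ge2,
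\]
and
\begin{equation}\label{infsup}
\|x\|\le C\sup\{Q(x,g):g\in X,\ \|g\|=1\}\qquad(x\in X).
\end{equation}
\end{lem}

\begin{proof}
The first three distinct eigenvalues of $-\Delta g=3\mu U^2g$ in $\mathcal D^{1,2}(\R^4)$ are $\frac13,1,2$. The first eigenspace is spanned by $U$, and the second by the five derivatives of $U_{\delta,\xi}$ in its parameters \cite{BE}.

Let $\hat U_i,\hat Z_{ik}\in H_0^1(\Om)$ represent the functionals $g\mapsto\int\bar U_i^3g$ and $l_{ik}$. They differ from $U_i,Z_{ik}$ by $o(1)$ in $L^4$. Hence they are asymptotically orthogonal, and in $H^{-1}$
\[
D(\hat U_i,\cdot)=3\langle\hat U_i,\cdot\rangle+o(1),\qquad D(\hat Z_{ik},\cdot)=\langle\hat Z_{ik},\cdot\rangle+o(1).
\]
Let $g$ be unit vectors orthogonal to these $6m$ functions. Along a subsequence, $\delta_ig(\xi_i+\delta_i\cdot)$ converges weakly to some $g^i$ orthogonal to the first two eigenspaces, and $\sum_i\|\nabla g^i\|_2^2\le1$. Therefore $D(g,g)\to3\sum_i\int U^2(g^i)^2\le\frac12$.

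The operator representing $D$ is thus within $o(1)$ of an orthogonal sum $3\Id_m\oplus\Id_{5m}\oplus T'$, with $0\le T'\le\frac12$, whose middle summand acts on $X^\perp$. All assertions follow.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{The reduced energy}
In this section $p=(\log\delta_1,\dots,\log\delta_m,\bx)$ is a free parameter, subject to
\[
t_i\ge c,\qquad s\ge s_0,\qquad 0<\epsilon s\le C,
\]
with $c,C$ fixed and $s_0$ large. Choose $\chi_i\in C_c^\infty(B(\xi_i^0,3r))$ equal to $1$ on $B(\xi_i^0,2r)$, and set
\[
\Theta_{\bx}(x)=x+\sum_i\chi_i(x)(\xi_i-\xi_i^0),\qquad \tilde f=f\circ\Theta_{\bx}.
\]
The diffeomorphism $\Theta_{\bx}$ of $\Om$ maps $B(\xi_i^0,r)$ onto $B_i$ by a translation. We write $O_*$ for an estimate that remains true after any fixed number of derivatives in $p$. A function $f$ on $\Om$ is replaced by $\tilde f$ before it is differentiated.

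For $0\le\kappa\le\epsilon$ define, with Dirichlet conditions,
\[
V_i^\kappa=(-\Delta-\kappa)^{-1}\bar U_i^3=\bar U_i+h_i^\kappa,\qquad
K^\kappa_{ij}=\int\bar U_i^3h_j^\kappa,\qquad
\widehat M_\kappa=M_\kappa(\bx)+\frac\kappa{8\pi^2}\diag(1+\log\delta_i).
\]

\begin{lem}\label{ansatz}
We have $h_i^\kappa=O_*(\rho)$ in $L^\infty(\Om)$, and $|\nabla h_i^\kappa|\le C$ off $\partial B_i$. Moreover,
\begin{equation}\label{K}
K^\kappa_{ij}=-c_3^2\,\delta_i\delta_j(\widehat M_\kappa)_{ij}+O_*(\rho^4).
\end{equation}
\end{lem}

\begin{proof}
If $(\Delta+\kappa)h=0$ in $B_i$, the mean value property gives $\int\bar U_i^3h=q_ih(\xi_i)$, where
\[
q_i=\int\bar U_i^3\,\jmath(\kappa|x-\xi_i|^2)\,dx=c_3\delta_i+O\big(\rho^3(1+\kappa s)\big)=c_3\delta_i+O(\rho^3).
\]
Hence $h_i^\kappa=q_iG_\kappa(\cdot,\xi_i)$ outside $B_i$. In $B_i$,
\[
h_i^\kappa=-k_i+(\Gamma_\kappa-\Gamma_0)*\bar U_i^3-q_iH_\kappa(\cdot,\xi_i),
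\]
where $k_i=\Gamma_0*(U_i^3-\bar U_i^3)=O(\rho^3)$ is constant by Newton's theorem. By \eqref{Gamma}, the middle term is $O(\kappa\rho s)=O(\rho)$, and its gradient is $O(\kappa)$. This proves the pointwise bounds.

For $i\ne j$ we get $K_{ij}^\kappa=q_iq_jG_\kappa(\xi_i,\xi_j)$. For $i=j$ we use
\[
\Gamma_\kappa-\Gamma_0=-\frac{\kappa}{8\pi^2}\log|x|+O\big(\kappa^2s(|x|^2+\rho^2)\big),\qquad \int\bar U_i^3|x-\xi_i|^2\,dx=O(\rho^3s).
\]
Since $\kappa s\le C$, these give
\[
K_{ii}^\kappa=-q_i^2\tau_\kappa(\xi_i)-\frac\kappa{8\pi^2}\iint_{\R^4\times\R^4}U_i^3(x)U_i^3(y)\log|x-y|\,dx\,dy+O(\rho^4).
\]
The radial function $\psi=c_3^{-1}U^3*\log|\cdot|$ satisfies $\Delta\psi=2/(1+|x|^2)$, and $\psi-\log|x|\to0$ at infinity. Therefore
\[
\psi=\frac{1+|x|^2}{2|x|^2}\log(1+|x|^2),\qquad \int U^3\psi=c_3\int_0^\infty\frac{\log(1+q)}{(1+q)^2}\,dq=c_3 .
\]
By scaling, the double integral equals $c_3^2\delta_i^2(1+\log\delta_i)$. This gives \eqref{K}.

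After composition with $\Theta_{\bx}$, the centers enter these formulas only through $H_\kappa$, and through $G_\kappa$ away from its pole. The widths enter only through $U_i^3$, and $|(\delta_i\partial_{\delta_i})^nU_i^3|\le C_nU_i^3$. So the estimates may be differentiated.
\end{proof}

Put $V=\sum_iV_i^\epsilon=\bar U+h$, and
\[
E(f)=\int_\Om\Big(\frac12|\nabla f|^2-\frac\epsilon2f^2-\frac14f^4\Big),\qquad
\mathcal E(\bx,v)=E(v\circ\Theta_{\bx}^{-1}).
\]
A change of variables shows that $\mathcal E$ is smooth in $(\bx,v)$, for $v\in H^1_0(\Om)$, with derivatives bounded on bounded sets.

\begin{lem}\label{reduction}
There is $\phi=\phi(p)\in X$, unique in a ball of fixed radius, such that $\Psi=V+\phi$ satisfies $E'(\Psi)=\sum c_{ik}l_{ik}$ for some numbers $c_{ik}$. We have $\phi=O_*(\rho^2)$ in $H_0^1(\Om)$, and
\begin{align}
F(p):=E(\Psi)&=\frac{mA}4+\frac{c_3^2}2\rho^2\big[J_\epsilon(t,\bx)+\beta(1-s)\big]+O_*(\rho^2\gamma),\label{F}\\
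\int_\Om\Psi^2&=16\pi^2\rho^2s+O_*(\rho^2).\label{mass}
\end{align}
\end{lem}

\begin{proof}
Radial integration gives $\|\bar U\|_{4/3}+\|\bar U^2\|_{4/3}=O(\rho)$ and $\int\bar U^2=16\pi^2\rho^2s+O_*(\rho^2)$. By Lemma~\ref{ansatz}, $E'(V)=\bar U^3-V^3=O_*(\rho^2)$ in $L^{4/3}$.

Written for $(\tilde\phi,c)$, the problem is a smooth equation with uniformly bounded derivatives in all variables, including $p$. Its value at $(\tilde\phi,c)=0$ is $O_*(\rho^2)$. Its linearization there is uniformly invertible, by \eqref{infsup} with $u=V$. The implicit function theorem and repeated differentiation give $\phi=O_*(\rho^2)$.

Now \eqref{mass} follows, and $F=E(V)+O_*(\rho^4)$. Finally,
\[
E(V)=\frac12\int\bar U^3V-\frac14\int V^4=\frac{mA}4-\frac12\sum_{i,j}K^\epsilon_{ij}+O_*(\rho^4s),
\]
because the terms at least quadratic in $h$ are $O_*(\rho^2\int\bar U^2+\rho^4)$. We conclude by \eqref{K} and the identity $\delta^T\widehat M_\epsilon\delta=\rho^2[J_\epsilon+\beta(1-s)]$.
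\end{proof}

Let $W_{i0}=\delta_i\partial_{\delta_i}\Psi$ and $W_{ik}=\delta_i\partial_{\xi_{i,k}}\Psi$, the derivatives being taken in $L^2$, and let $Y$ be their span. For $k\ge1$,
\[
W_{ik}=\delta_i(\partial_{\xi_{i,k}}\tilde\Psi)\circ\Theta_{\bx}^{-1}-\delta_i(\chi_i\circ\Theta_{\bx}^{-1})\,\partial_k\Psi .
\]
Since $\Psi\in H^2(\Om)$ by the Brezis--Kato theorem, $Y\subset H^1_0(\Om)$. The last two lemmas give, for $0\le k\le4$,
\begin{equation}\label{W}
W_{ik}=\one_{B_i}Z_{ik}+O_{L^\infty}(\rho)+O_{L^4}(\rho^2)+O_{L^2}(\rho^3),
\end{equation}
where the last term comes from $\delta_i\nabla\phi$. Hence the matrix $(l_{jl}(W_{ik}))$ is $g_1\Id+O(\rho^2)$, and $H_0^1(\Om)=Y\oplus X$.

\begin{lem}\label{crit}
If $\nabla F(p)=0$, then $\Psi(p)$ solves \eqref{BN}. Conversely, a sequence concentrating at $\bx^0$ is eventually of the form $\Psi(p)$ with $\nabla F(p)=0$. These parameters $p$ differ by $O(\rho^2)$ from the parameters defined by the maximum points in \eqref{param}.
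\end{lem}

\begin{proof}
If $\nabla F=0$, then $0=E'(\Psi)W_{ik}=\sum c_{jl}l_{jl}(W_{ik})$, so $c=0$. The negative part of $\Psi$ is bounded by $|\phi|$ and is therefore small in $L^4$. Testing the equation with it and using Sobolev's inequality shows that it vanishes. Thus $\Psi>0$.

Conversely, take the parameters $\bar\delta_i,\bar\xi_i$ of \eqref{param}. Then $u-V=(-\Delta-\epsilon)^{-1}(u^3-\bar U^3)\to0$ in $H_0^1$. Regard the $5m$ numbers $l_{ik}(u-V)$ as functions of $\log(\delta_i/\bar\delta_i)$ and $(\xi_i-\bar\xi_i)/\bar\delta_i$. They converge locally uniformly to a map that vanishes at the origin, with differential $-g_1\Id$ there. By degree theory they have a zero tending to the origin. At this zero $u=\Psi(p)$, by uniqueness of $\phi$, and $\nabla F(p)=0$.

Finally, $\delta_iu(\xi_i+\delta_i\cdot)-U=O(\rho^2)$ in $L^4_{\rm loc}$, and hence in $C^2_{\rm loc}$ by elliptic estimates. Since the maximum of $U$ is nondegenerate, $\bar\xi_i-\xi_i=O(\rho^3)$ and $\bar\delta_i/\delta_i=1+O(\rho^2)$.
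\end{proof}

A change of $O(\rho^2)$ in $p$ does not affect the statements of our theorems. We may therefore work with $u=\Psi(p)$, where $\nabla F(p)=0$, $s\to\infty$ and $\bx\to\bx^0$.

Differentiating \eqref{F} in the coordinates $(s,t,\bx)$ gives $\nabla J_\epsilon=O(\gamma)$ and $\beta(s-\frac32)=J_\epsilon+O(\gamma)$. Every limit of $t$ is then a positive eigenvector of $M_0(\bx^0)$, so it equals $e_0(\bx^0)$. Lemma~\ref{analytic} now yields \eqref{balance}. A second differentiation gives
\begin{equation}\label{Hess}
F''=\frac{c_3^2}2\rho^2\Big[\diag\big(2\beta,\ D^2_{(t,\xi)}J_\epsilon\big)+O(\gamma)\Big].
\end{equation}
In the coordinates $\log\delta_i$, the equation $\nabla F=0$ gives
\begin{equation}\label{scaleeq}
\delta_i(\widehat M_\epsilon\delta)_i+\tfrac12\beta\delta_i^2=O(\rho^2\gamma).
\end{equation}
In these coordinates the Hessian of $\frac12\delta^T\widehat M_\epsilon\delta$ has off-diagonal entries $-\delta_i\delta_jG_\epsilon(\xi_i,\xi_j)$. Its $i$-th row sum is $\beta\delta_i^2$ plus twice the left side of \eqref{scaleeq}. Therefore
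\begin{equation}\label{HessS}
D^2_{\log\delta}F=c_3^2\rho^2\big(\mathcal S_\epsilon+O(\gamma)\big).
\end{equation}

\subsection{The first $m$ eigenvalues}
Put $Q'=\langle\cdot,\cdot\rangle-\frac13D$ and $V_i'=V_i^{\epsilon/3}$. Then $Q'(V_i',g)=\int(\bar U_i^3-u^2V_i')g$, and $\|\bar U_i^3-u^2V'_i\|_{4/3}=O(\rho^2)$. By Lemma~\ref{coarse}, $Q'$ is uniformly coercive on the orthogonal complement of the first $m$ eigenfunctions. So the component of $V_i'$ in this complement is $O(\rho^2)$. Since $D(V_i',V_j')=3A\Id_{ij}+O(\rho^2)$, we obtain
\begin{equation}\label{quasi}
\mu_\ell-\tfrac13=(3A)^{-1}\lambda_\ell\big((Q'(V_i',V_j'))_{ij}\big)+O(\rho^4),\qquad1\le\ell\le m.
\end{equation}

Let $\omega_i=\int\bar U_i^3(u-\bar U)$. We expand in $u-\bar U=h+\phi$ and in the functions $h_i^\kappa$. Terms at least quadratic in these are $O(\rho^2\gamma)$. Testing \eqref{BN} with $V_i^\epsilon$ gives $\int\bar U_i^3u=\int u^3V_i^\epsilon$, that is,
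\[
A+\omega_i=A+3\omega_i+\sum_jK_{ji}^\epsilon+O(\rho^2\gamma).
\]
By \eqref{K} and \eqref{scaleeq}, $2\omega_i=-\frac12c_3^2\beta\delta_i^2+O(\rho^2\gamma)$. In the same way,
\begin{align*}
Q'(V_i',V_j')&=\big(A\Id_{ij}+K_{ij}^{\epsilon/3}\big)-\big((A+2\omega_i)\Id_{ij}+2K_{ij}^{\epsilon/3}\big)+O(\rho^2\gamma)\\
&=c_3^2\delta_i\delta_j\big(\widehat M_{\epsilon/3}+\tfrac\beta2\Id\big)_{ij}+O(\rho^2\gamma).
\end{align*}
Insert $\log\delta_i=\log t_i-s$ and the first relation in \eqref{balance}. The last matrix becomes $c_3^2\rho^2(\mathcal A_\epsilon+O(\gamma))$, and \eqref{quasi} proves \eqref{amp}.

\subsection{The eigenvalues near $1$}
We identify $Y$ with the tangent space of the parameters through $d\Psi$. Let $\mathsf F$ be the matrix of $F''$ in the basis $\delta_i\partial_{\delta_i},\ \delta_i\partial_{\xi_{i,k}}$.

\begin{Prop}\label{compare}
We have $Q(Y,X)=0$ and $Q|_Y=F''$. Moreover,
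\begin{equation}\label{relative}
\mu_{m+j}-1=\big(1+O(\rho^2)\big)\,g_1^{-1}\lambda_j(\mathsf F),\qquad1\le j\le5m.
\end{equation}
In particular, $\ind(u)=m+n_-(F'')$ and $\nul(u)=n_0(F'')$.
\end{Prop}

\begin{proof}
Since $u$ is a smooth critical point of $E$, the pair $(\bx,\tilde u)$ is critical for $\mathcal E$. The Hessian of $\mathcal E$ there is the pullback of $Q$ by the differential of $(\bx,v)\mapsto v\circ\Theta_{\bx}^{-1}$. This follows from the chain rule for smooth variations of $v$, and by density in general. Hence $Q|_Y=F''$. Differentiating the equation of Lemma~\ref{reduction} at a point where $c=0$ gives $Q(Y,X)=0$.

Let $\theta_j=\mu_{m+j}-1$ and $\bar\theta=\max_j|\theta_j|=o(1)$. Take $w=\sum_ja_jw_{m+j}$, with $D$-orthonormal eigenfunctions $w_\ell$, and write $w=y+x\in Y\oplus X$. On $X$ we have $Q(x,\cdot)=Q(w,\cdot)$. So \eqref{infsup} gives $\|x\|^2\le C\sum\theta_j^2a_j^2$. Since $Q(y,y)=Q(w,w)-Q(x,x)$,
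\[
\sum_j(\theta_j-C\theta_j^2)a_j^2\le Q(y,y)\le\sum_j(\theta_j+C\theta_j^2)a_j^2,\qquad
D(y,y)=(1+O(\bar\theta))\sum_ja_j^2 .
\]
Thus $w\mapsto y$ is a bijection onto $Y$. By min--max, the eigenvalues of $Q|_Y$ relative to $D|_Y$ are $\theta_j(1+O(\bar\theta))$.

By \eqref{W}, the decomposition $u=\bar U+h+\phi$, and the bound $u\le C(\bar U+\rho)$ from Lemma~\ref{KL}, the matrix $(D(W_{ik},W_{jl}))$ is $g_1\Id+O(\rho^2)$. Since $\mathsf F=O(\rho^2)$, we first get $\bar\theta=O(\rho^2)$ and then \eqref{relative}.
\end{proof}

\begin{lem}\label{schur}
Let $\mathsf F=\left(\begin{smallmatrix}\mathsf A&\mathsf B\\\mathsf B^T&\mathsf C\end{smallmatrix}\right)$ be symmetric, with $\mathsf C$ of size $n$, $\mathsf A\ge\alpha\Id>0$ and $|\mathsf B|+|\mathsf C|=o(\alpha)$. Put $\mathsf E=\mathsf A^{-1}\mathsf B$ and $\mathsf C'=\mathsf C-\mathsf B^T\mathsf E$. Then
\[
\lambda_j(\mathsf F)=(1+O(|\mathsf E|^2))\lambda_j(\mathsf C')\quad(j\le n),\qquad
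\lambda_{n+j}(\mathsf F)=\lambda_j(\mathsf A)+O(|\mathsf B|^2/\alpha).
\]
\end{lem}

\begin{proof}
The first $n$ eigenvalues of $\mathsf F$ are $o(\alpha)$, and the others exceed $\alpha/2$. We apply Sylvester's law of inertia to the Schur complements of $\mathsf F-\lambda$. If $\lambda=\lambda_j(\mathsf F)$ with $j\le n$, the $j$-th eigenvalue of $\mathsf C'-\lambda-\lambda\mathsf E^T\mathsf A(\mathsf A-\lambda)^{-1}\mathsf E$ vanishes. If $\lambda=\lambda_{n+j}(\mathsf F)$, the $j$-th eigenvalue of $\mathsf A-\lambda+\mathsf B(\lambda-\mathsf C)^{-1}\mathsf B^T$ vanishes. Weyl's inequality gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
It remains to treat \eqref{tra} and \eqref{dil}. Let $\Lambda(\bx^0)>0$. By \eqref{balance}, $s$ is comparable to $1/\epsilon$, so $\gamma\le e^{-c/\epsilon}$.

Apply Lemma~\ref{schur} with $\mathsf A$ the block \eqref{HessS}. Then $\alpha=c\epsilon\rho^2$, $\mathsf B=O(\rho^3)$ and $\mathsf C=O(\rho^4)$. By \eqref{Hess}, in the scale coordinates $\sigma=(s,t)$,
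\[
F_{\sigma\sigma}^{-1}F_{\sigma\xi}=\begin{pmatrix}O(\gamma/\epsilon)\\ J_{tt}^{-1}J_{t\xi}+O(\gamma)\end{pmatrix},\qquad
F_{\xi\xi}-F_{\xi\sigma}F_{\sigma\sigma}^{-1}F_{\sigma\xi}=\frac{c_3^2}2\rho^2\big(D^2\Lambda_\epsilon(\bx)+O(\gamma)\big).
\]
Hence $\mathsf E=O(\rho)$ and $\mathsf C'=\frac12c_3^2\rho^4(\mathcal B_\epsilon+O(\gamma))$. Also $|\mathsf B|^2/\alpha=O(\rho^2\gamma)$. Now \eqref{relative} gives \eqref{tra} and \eqref{dil}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

\subsection{A quasianalytic class}
In this subsection $s$ is complex and $\rho=e^{-s}$. For $R\ge0$, put
\[
\mathbb D_R=\{\re s>R+|s|^{1/2}\}\subset\mathbb D^*=\{\re s>|s|^{1/3}\}.
\]
On these domains $s^N\rho\to0$ as $s\to\infty$, for every $N$. If $z_0$ is a point of a complex Banach space, \emph{near $(\infty,z_0)$} means on $\mathbb D_R\times B(z_0,1/R)$ for some large $R$.

Let $f(s,z)$ be holomorphic near $(\infty,z_0)$, with values in a Banach space. We call $f$ \emph{tame} at $z_0$ if, for every $k\ge1$, there are $N\in\mathbb N$ and a map $\Phi$, holomorphic near $(0,0,z_0)$, such that
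\begin{equation}\label{tame}
f(s,z)=\Phi(s^{-1},s^N\rho,z)+O(|\rho|^k)\qquad\text{near }(\infty,z_0).
\end{equation}
The neighborhood may depend on $k$, and $N$ can always be increased. The limit $f_\infty(z)=\Phi(0,0,z)$ does not depend on $k$. We call $f$ \emph{real} if it commutes with complex conjugation.

\begin{lem}\label{PL}
Let $0<\vartheta\le\frac12$, $R\ge0$ and $k>0$. Let $f$ be holomorphic with $|f|\le M$ on $\{\re s>R+|s|^\vartheta\}$. Suppose that $f=O(|\rho|^k)$ on $\{\re s>R'+|s|^\vartheta\}$ for some $R'$. Then
\[
|f(s)|\le M\exp\big(-k(\re s-R-2|s|^\vartheta)\big).
\]
\end{lem}

\begin{proof}
We have $2\re(s^\vartheta)\ge\sqrt2\,|s|^\vartheta$. So $f(s)\exp(k(s-R-2s^\vartheta))$ tends to $0$ at infinity, and its modulus has upper limit at most $M$ at the boundary. Apply the maximum principle.
\end{proof}

\begin{lem}\label{calculus}
\textup{(a)} Tameness is preserved by sums, products, derivatives, real shifts of $s$, and compositions $g(s,f(s,z))$ with $g$ tame at $f_\infty(z_0)$.

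\textup{(b)} Let $f(s,z,y)$ be tame, with $f_\infty(z_0,y_0)=0$ and $\partial_yf_\infty(z_0,y_0)$ invertible. Then near $(\infty,z_0,y_0)$ the zero set of $f$ is the graph of a tame map $y(s,z)$.

\textup{(c)} Let $f\not\equiv0$ be scalar and tame at $0\in\mathbb C^n$. Then $f=\rho^js^bg$, where $j,b\in\mathbb Z$, $g$ is tame and $g_\infty\not\equiv0$.

\textup{(d)} Let $f$ be scalar and tame at $0\in\mathbb C^n$, write $z=(z',z_n)$, and suppose $f_\infty(0,\cdot)\not\equiv0$. Then $f$ is a nonvanishing holomorphic function times a monic polynomial $P$ in $z_n$. The coefficients of $P$ are tame in $(s,z')$, and its roots tend to $0$ as $(s,z')\to(\infty,0)$. Every scalar tame $g$ agrees, on the zeros of $P$, with a polynomial in $z_n$ whose coefficients are tame in $(s,z')$.

All these operations preserve reality.
\end{lem}

\begin{proof}
(a) The operations preserve maps of the form $\Phi(s^{-1},s^N\rho,z)$. The remainders are controlled by Cauchy's estimates, since unit discs centered in $\mathbb D_{R+2}$ lie in $\mathbb D_R$.

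(b) The contraction principle gives a unique holomorphic solution $y(s,z)$. The equation $\Phi=0$ also has a holomorphic solution, and the two differ by $O(|\rho|^k)$.

(c) Suppose that $f=O(|\rho|^k)$ near $(\infty,0)$ for every $k$. Apply Lemma~\ref{PL} to each Taylor coefficient of $f$ at $z=0$ and let $k\to\infty$. This gives $f\equiv0$. So for all large $k$ the germ $\Phi$ in \eqref{tame} has the form
\[
\Phi(x,y,z)=y^j\big(x^i\Phi_1(x,z)+y\Phi_2(x,y,z)\big),\qquad\Phi_1(0,\cdot)\not\equiv0,
\]
with $j$ bounded independently of $k$. With $b=Nj-i$,
\[
\rho^{-j}s^{-b}f=\Phi_1+s^{N+i}\rho\,\Phi_2+O(|\rho|^{k-j-1}).
\]
The right side has a nonzero limit as $s\to\infty$, so $j$ and $b$ do not depend on $k$. The same formula shows that the left side is tame.

(d) Let $d$ be the order of $f_\infty(0,\cdot)$ at $0$. By Rouch\'e's theorem, $f(s,z',\cdot)$ has exactly $d$ small zeros, and they tend to $0$. Let $P$ be the monic polynomial with these zeros. Their power sums, and a polynomial that agrees with $g$ at them, are
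\[
\frac1{2\pi i}\oint w^j\frac{\partial_nf}{f}(s,z',w)\,dw,\qquad
\frac1{2\pi i}\oint g(s,z',w)\frac{P(w)-P(z_n)}{P(w)(w-z_n)}\,dw .
\]
Near $(\infty,0)$ these integrals do not depend on the small circle used. Given $k$, choose the circle inside the region where \eqref{tame} holds. Replacing the integrands by their approximations then changes the integrals by $O(|\rho|^k)$. So the power sums are tame, hence so are the coefficients of $P$, and then so is the second integral.
\end{proof}

The next lemma lets us prove tameness without computing any expansion. For a Banach space $\mathbb E$, let $\mathscr P(\mathbb E)$ be the closure, in the supremum norm on $\mathbb D^*$, of the polynomials in $(\rho,s\rho)$ with coefficients in $\mathbb E$.

\begin{lem}\label{closure}
If $z\mapsto f(\cdot,z)$ is holomorphic with values in $\mathscr P(\mathbb E)$, then $f$ is tame.
\end{lem}

\begin{proof}
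For a polynomial $P$ in $(\rho,s\rho)$, let $\Pi_kP$ be its part of degree at most $k$. Then $P-\Pi_kP=O(|\rho|^{k+1/2})$ on $\mathbb D^*$, and Lemma~\ref{PL} gives
\begin{equation}\label{schwarz}
|(P-\Pi_kP)(s)|\le\|P-\Pi_kP\|_\infty\exp\big(-(k+\tfrac12)(\re s-2|s|^{1/3})\big).
\end{equation}
We claim that $\|\Pi_kP\|_\infty\le C_k\|P\|_\infty$. By the Hahn--Banach theorem it is enough to treat $\mathbb E=\mathbb C$. The range of $\Pi_k$ is then finite-dimensional. If the claim failed, there would be $P_n\to0$ with $\Pi_kP_n\to P_*\ne0$. By \eqref{schwarz}, $P_*=o(\rho^k)$ on the real axis. This is impossible for a nonzero polynomial of degree at most $k$.

Thus $\Pi_k$ extends to a bounded operator on $\mathscr P(\mathbb E)$, and \eqref{schwarz} persists. On $\mathbb D_0$ it gives $f=\Pi_kf+O(|\rho|^k)$, locally uniformly in $z$. The coefficients of $\Pi_kf$ are holomorphic in $z$, so \eqref{tame} holds with $N=1$.
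\end{proof}

\subsection{Selection of arcs}
Now $s$ is real. A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Each of its elements is eventually $C^1$, eventually has constant sign, and has a limit in $[-\infty,\infty]$.

By Lemma~\ref{calculus}(a),(c), the germs $\rho^js^bf(s)$, with $j,b\in\mathbb Z$ and $f$ real and tame, form a Hardy field $\mathbb K$. The continuous germs that are algebraic over a Hardy field form a Hardy field \cite{Rob,Ros}. Let $\mathbb F$ be this field for $\mathbb K$. Every nonzero $f\in\mathbb F$ satisfies
\begin{equation}\label{hardy}
f\sim c\rho^as^b\quad(c\ne0,\ a,b\in\mathbb Q),\qquad f'/f\to-a .
\end{equation}
Indeed, in an algebraic equation for $f$, two of the terms have a ratio with a finite nonzero limit. This gives the first relation. The limit of $f'/f$ exists, so it equals that of $s^{-1}\log|f|$.

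An \emph{arc} is a continuous map $[s_0,\infty)\to\R^n$ that tends to $0$ and has components in $\mathbb F$. We identify it with its graph. Two arcs eventually coincide or are eventually disjoint. A \emph{sign set} is a finite union of subsets of $\R\times\R^n$, each defined near $(\infty,0)$ by prescribing the signs ($+$, $0$ or $-$) of finitely many real tame functions.

\begin{lem}\label{eval}
If $f$ is real and tame at $0\in\R^n$ and $z(s)$ is an arc, then $f(s,z(s))\in\mathbb F$.
\end{lem}

\begin{proof}
The germ $z_n(s)$ is a root of a nonzero polynomial over $\mathbb K$. Dividing this polynomial by its largest coefficient, we get a tame function of $(s,z_n)$ with nonzero limit. By Lemma~\ref{calculus}(d), $f(s,z(s))=\sum_jf_j(s,z'(s))z_n(s)^j$ with finitely many real tame $f_j$. Induction on $n$ completes the proof.
\end{proof}

\begin{Prop}\label{cells}
Every sign set $S$ has one of the following properties.
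\begin{enumerate}
\item[\textup{(A)}] Near $(\infty,0)$, $S$ is a union of finitely many arcs, possibly none.
\item[\textup{(B)}] $S$ contains uncountably many pairwise disjoint arcs, defined on a common half-line and tending to $0$ uniformly.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $n$. For $n=0$, (A) holds because the signs are eventually constant.

Let $n\ge1$. Discard the defining functions that vanish identically, and divide the others by their monomials from Lemma~\ref{calculus}(c). After a real linear change of variables, none of the limits vanishes identically on the $z_n$-axis. By Lemma~\ref{calculus}(d), we may assume that $S$ is defined by monic polynomials $P_i$ in $z_n$ whose roots tend to $0$ as $(s,z')\to(\infty,0)$. We add $z_n$ to this list.

We now use cylindrical decomposition \cite[Theorem 2.3.1]{BCR}. The space of coefficients of monic polynomials of the given degrees splits into finitely many semialgebraic sets. Over each of them, the distinct real roots of $\prod P_i$ are continuous functions $\varphi_1<\dots<\varphi_l$, and every $P_i$ has constant sign on each graph and on each band bounded by these graphs. The preimages of these semialgebraic sets are sign sets $S'$ in the variables $(s,z')$. So $S$ is a finite union of graphs and bands over such sets $S'$.

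Over an arc of $S'$, the $\varphi_j$ belong to $\mathbb F$ by Lemma~\ref{eval}. Hence the arc lifts to an arc in each graph. In each band it has the disjoint lifts
\[
(1-\lambda)\varphi_j+\lambda\varphi_{j+1},\qquad\varphi_1-\lambda/s\qquad\text{or}\qquad\varphi_l+\lambda/s,\qquad0<\lambda<1 .
\]
Thus $S$ satisfies (B) if one of its pieces lies over a set $S'$ satisfying (B), or if one of its bands lies over a set $S'$ containing an arc. Otherwise $S$ satisfies (A).
\end{proof}

\subsection{The neck}
Consider the annulus $re^{-T}\le|x-\xi_i|\le r$. Write $x=\xi_i+re^{-\zeta}\omega$ with $\omega\in\mathbb S^3$, and put $\mathbf v=(v,\hat w)=|x-\xi_i|(u,w)$. Let $\sL=(1-\Delta_{\mathbb S^3})^{1/2}$. It equals $n$ on the spherical harmonics of degree $n-1$. The differential equations in \eqref{BN} and \eqref{EV} become
\[
-\mathbf v''+\sL^2\mathbf v=\mathsf N(\mathbf v):=\big(v^3+\epsilon r^2e^{-2\zeta}v,\ \ \mu(3v^2+\epsilon r^2e^{-2\zeta})\hat w\big),\qquad0\le\zeta\le T .
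\]
We prescribe the data
\begin{equation}\label{data}
\mathbf a=\tfrac12(\mathbf v-\sL^{-1}\mathbf v')(0),\qquad\mathbf b=\tfrac12(\mathbf v+\sL^{-1}\mathbf v')(T).
\end{equation}
Expanding in spherical harmonics shows that this problem is equivalent to
\begin{equation}\label{duhamel}
\mathbf v(\zeta)=e^{-\zeta\sL}\mathbf a+e^{(\zeta-T)\sL}\mathbf b
+\frac{\sL^{-1}}2\Big(\int_0^\zeta e^{(\zeta'-\zeta)\sL}\mathsf N(\mathbf v)\,d\zeta'+\int_\zeta^Te^{(\zeta-\zeta')\sL}\mathsf N(\mathbf v)\,d\zeta'\Big).
\end{equation}
We work in the algebra $\mathbb H=H^{7/2}(\mathbb S^3)$, which embeds in $L^\infty$.

\begin{lem}\label{neck}
Let $\eta>0$ be small. For $\|\mathbf a\|_{\mathbb H},\|\mathbf b\|_{\mathbb H},|\epsilon|<\eta$, $|\mu|<2$ and real $T>1$, equation \eqref{duhamel} has a solution with
\begin{equation}\label{neckbound}
\|\mathbf v(\zeta)\|_{\mathbb H}\le2\eta\big(e^{-\zeta}+e^{\zeta-T}\big).
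\end{equation}
The maps $\mathscr R_0=\mathbf v(0)-\mathbf a$ and $\mathscr R_1=\mathbf v(T)-\mathbf b$ extend to real maps of $(T;\mathbf a,\mathbf b,\epsilon,\mu)$, with values in $H^{9/2}(\mathbb S^3)$, that are tame at every point of this parameter set.
\end{lem}

\begin{proof}
\emph{Step 1: complex lengths.} For $T\in\mathbb D^*$, let $\mathcal C_T$ be the polygonal path with vertices $0$, $\frac12\re T$, $\frac12\re T+i\im T$ and $T$. We read \eqref{duhamel} along $\mathcal C_T$. Since $\re\zeta$ is nondecreasing on the path, the exponentials in the integrals have norm at most $e^{-|\re\zeta-\re\zeta'|}$. The weight $\varpi(\zeta)=|e^{-\zeta}|+|e^{\zeta-T}|$ satisfies
\[
e^{-|\re\zeta-\re\zeta'|}\varpi(\zeta')\le\varpi(\zeta),\qquad
\int_{\mathcal C_T}\varpi^2|d\zeta|\le C\big(1+|T|e^{-\re T}\big)\le C .
\]
Use the norm $\|\mathbf v\|_\varpi=\sup\|\mathbf v(\zeta)\|_{\mathbb H}/\varpi(\zeta)$. On the ball of radius $2\eta$,
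\[
\|\mathsf N(\mathbf v_1)-\mathsf N(\mathbf v_2)\|_{\mathbb H}\le C\eta\,\varpi^3\|\mathbf v_1-\mathbf v_2\|_\varpi .
\]
So the right side of \eqref{duhamel} is a contraction of this ball, uniformly in $T\in\mathbb D^*$. The Picard iterates starting from $0$ converge uniformly in $T$ and in the parameters. Because of the factor $\sL^{-1}$, and because $\re T>1$, the corresponding approximations to $\mathscr R_0,\mathscr R_1$ are bounded and converge uniformly in $H^{9/2}$.

\emph{Step 2: the form of the iterates.} Suppose that $\mathbf a,\mathbf b$ are finite sums of spherical harmonics. Put $x=e^{-\zeta}$ and $y=e^{\zeta-T}$. We claim that each iterate is a finite sum of terms $\mathcal Y\,x^py^qP(\zeta,T)$, where $\sL\mathcal Y=n\mathcal Y$, $P$ is a polynomial of degree at most $d$, and
\begin{equation}\label{degree}
d\le\min(p,q),\qquad n+2d\le p+q .
\end{equation}
The first two terms of \eqref{duhamel} have this form.

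A product of three harmonics with eigenvalues $n_1,n_2,n_3$ is a sum of harmonics with $n\le n_1+n_2+n_3-2$. The factor $e^{-2\zeta}$ raises $p$ by $2$. So $\mathsf N$ maps a sum of terms satisfying \eqref{degree} to a sum of terms with
\[
d\le\min(p,q),\qquad n+2d+2\le p+q .
\]
Apply the first integral in \eqref{duhamel} to such a term. If $n\ne p-q$, the result is $\mathcal Y$ times
\[
x^py^qP_1(\zeta,T)-x^{n+q}y^qP_1(0,T),\qquad\deg P_1\le d,
\]
and both terms satisfy \eqref{degree}. If $n=p-q$, the result is $\mathcal Y\,x^py^qP_2$ with $\deg P_2\le d+1$. In this case $n+2d+2\le p+q$ says that $d+1\le q$, and $q\le p$, so \eqref{degree} holds again. The second integral is treated in the same way, with $\zeta$ and $T-\zeta$ exchanged. This proves the claim.

\emph{Step 3: passage to the limit.} At $\zeta=0$, a term satisfying \eqref{degree} is $e^{-qT}$ times a polynomial in $T$ of degree at most $q$. So it is a polynomial in $(e^{-T},Te^{-T})$. The same holds at $\zeta=T$.

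The approximations to $\mathscr R_0,\mathscr R_1$ are continuous polynomial maps of the parameters into the bounded $H^{9/2}$-valued functions on $\mathbb D^*$. By Step 2 and density, they take values in the closed subspace $\mathscr P(H^{9/2})$. Their uniform limits are holomorphic with values in this subspace, and Lemma~\ref{closure} applies.
\end{proof}

For real $T$, the integral operator in \eqref{duhamel} has norm at most $1$ on $L^\infty(0,T;L^2(\mathbb S^3))$. So, for small $\eta$, the component $v$ is determined by its data among all solutions with $|v|\le C\eta$ pointwise. For the same reason, $\hat w$ is determined by $v$ and its own data, with no restriction on size, and it is linear in those data.

\subsection{The matching equations}
Suppose that some sequence concentrates at $\bx^0$. Let $\Om_0=\Om\setminus\bigcup_i\overline{B(\xi_i^0,r)}$, and fix a large number $R_0$. To a solution with parameters \eqref{param} we associate $s$ and
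\[
z=(\epsilon,\bx,v_0,v_1,\dots,v_m),\qquad v_0=u\circ\Theta_{\bx}|_{\Om_0},\qquad v_i=\rho\,u(\xi_i+\rho\,\cdot)|_{B(0,R_0)} .
\]
All functions are taken in $H^4\subset C^1$, with $v_0=0$ on $\partial\Om$. By Lemma~\ref{KL}, \eqref{balance} and elliptic estimates, every sequence concentrating at $\bx^0$ satisfies
\[
z\to z_0=(0,\bx^0,0,U_{t_1^0,0},\dots,U_{t_m^0,0}),\qquad t^0=e_0(\bx^0).
\]
The necks have length $T=s-\log(R_0/r)$. Let $\varrho$ denote the distance to the center. The first components of the data \eqref{data} on the $i$-th neck are
\[
a_i=\tfrac12(1+\sL^{-1}\varrho\partial_\varrho)(\varrho v_0)\big|_{\varrho=r},\qquad
b_i=\tfrac12(1-\sL^{-1}\varrho\partial_\varrho)(\varrho v_i)\big|_{\varrho=R_0}.
\]
They are bounded linear functions of $z$ with values in $\mathbb H$. At $z_0$ we have $a_i=0$ and $b_i=O(1/R_0)$. By Lemma~\ref{KL}, $|x-\xi_i|u\le C/R_0+o(1)$ on the necks. We choose $R_0$ so large that these quantities are smaller than $\eta$.

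Let $\Delta_{\bx}$ be the Laplacian pulled back by $\Theta_{\bx}$; its coefficients are holomorphic in $\bx$. Let $\mathscr F(s,z)=0$ denote the system
\begin{equation}\label{match}
\begin{gathered}
\Delta_{\bx}v_0+v_0^3+\epsilon v_0=0,\qquad\Delta v_i+v_i^3+\epsilon\rho^2v_i=0,\\
rv_0|_{\partial B(\xi_i^0,r)}-a_i=\mathscr R_0(T;a_i,b_i,\epsilon),\qquad
R_0v_i|_{\partial B(0,R_0)}-b_i=\mathscr R_1(T;a_i,b_i,\epsilon),\\
\nabla v_i(0)=0,\qquad\sum_i8v_i(0)^{-2}=1 .
\end{gathered}
\end{equation}
Only the first components of $\mathscr R_0,\mathscr R_1$ appear here. The first line is read in $H^2$ and the second in $\mathbb H$. By Lemma~\ref{neck}, $\mathscr F$ is real and tame at $z_0$.

\begin{lem}\label{glue}
\textup{(a)} Every sequence concentrating at $\bx^0$ eventually satisfies \eqref{match}. Conversely, each real zero of $\mathscr F$ near $(\infty,z_0)$ with $\epsilon>0$ is the pair $(s,z)$ of exactly one solution of \eqref{BN}. These solutions depend continuously on $(s,z)$, and they concentrate at $\bx^0$ as $(s,z)\to(\infty,z_0)$.

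\textup{(b)} We have $\mathscr F_\infty(z_0)=0$, and $D\mathscr F_\infty(z_0)$ is a Fredholm operator.
\end{lem}

\begin{proof}
(a) The first assertion follows from the uniqueness on the necks. Conversely, take a zero of $\mathscr F$ and fill in the necks by Lemma~\ref{neck}. The values and the combinations \eqref{data} agree on each interface, so the Cauchy data agree. We obtain a bounded weak solution $u$ of the differential equation, which is therefore smooth.

This function is positive on the balls $B(\xi_i,R_0\rho)$. By \eqref{neckbound}, its $L^4$ norm outside them is at most $C\eta+o(1)$. Testing with the negative part gives $u>0$. On the $i$-th neck,
\[
u\le C\eta\big(r^{-1}+R_0\rho|x-\xi_i|^{-2}\big).
\]
So, as $(s,z)\to(\infty,z_0)$, $u$ blows up exactly at the points $\xi_i^0$. By Lemma~\ref{KL} it concentrates at $\bx^0$.

The same bound, together with $v_i\to U_{t_i^0,0}$ uniformly and in $C^2_{\rm loc}$ and with $\nabla v_i(0)=0$, shows that $\xi_i$ is the maximum point of $u$ near $\xi_i^0$. The last equation of \eqref{match} then shows that $s$ is the parameter in \eqref{param}.

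Solutions are real analytic in $\Om$, so $u$ is determined by its values near $\partial\Om$, where it equals $v_0$. This gives uniqueness. Since $\|u\|_\infty$ is locally bounded in $(s,z)$, it also gives continuity in $C^2(\overline\Om)$, by compactness.

(b) The first assertion follows from (a) by passing to the limit. Since $H^{9/2}\subset\mathbb H$ is compact, $D\mathscr F_\infty(z_0)$ is given, up to compact terms and finite-dimensional summands, by the operators
\begin{equation}\label{principal}
v_0\mapsto\big(\Delta v_0,\ (rv_0-a_i)_i\big),\qquad v_i\mapsto\big(\Delta v_i,\ R_0v_i-b_i\big).
\end{equation}
We show that these are isomorphisms. If $\sL\mathcal Y=n\mathcal Y$, the corresponding harmonic functions are $\varrho^{-1\pm n}\mathcal Y$. Hence $rv_0-a_i$ vanishes exactly when $v_0$ has the Cauchy data of a function harmonic in $B(\xi_i^0,r)$. It equals $rv_0$ when $v_0$ is harmonic outside that ball and decays at infinity.

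An element of the kernel of the first operator therefore extends harmonically to $\Om$, and so it vanishes. For surjectivity, first extend the right side to $\Om$ and solve the Dirichlet problem. Then correct the $i$-th boundary condition by a decaying exterior harmonic function, minus the harmonic function in $\Om$ with the same values on $\partial\Om$. The second operator is treated in the same way, with interior and exterior exchanged and $\R^4$ in place of $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: the solutions of a given type form a sign set.}
Identify the kernel of $D\mathscr F_\infty(z_0)$ with $\R^n$. By Lemma~\ref{calculus}(b) and the Lyapunov--Schmidt procedure, the zero set of $\mathscr F$ near $(\infty,z_0)$ is parametrized bijectively by
\[
z=Z(s,\mathbf y),\qquad g(s,\mathbf y)=0,\qquad\mathbf y\in\R^n .
\]
Here $Z$ and $g$ are real and tame at $\mathbf y=0$, and $g$ has finitely many components.

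Write \eqref{EV} on the same pieces, using the second components of $\mathscr R_0,\mathscr R_1$. This is a linear system. Its operator is tame in $(s,\mathbf y,\mu)$ at $(0,1)$, and its limit there is a compact perturbation of \eqref{principal}. A Schur complement reduces it to a real tame square matrix $\mathscr M(s,\mathbf y,\mu)$. At a solution, $\dim\ker\mathscr M$ is the multiplicity of $\mu$ as an eigenvalue of \eqref{EV}.

Let $S$ be the set of $(s,\mathbf y,\theta_1,\dots,\theta_{5m})$ such that
\[
g=0,\qquad\epsilon>0,\qquad\theta_1\le\dots\le\theta_{5m},\qquad
\dim\ker\mathscr M(s,\mathbf y,1+\theta_j)\ge\#\{l:\theta_l=\theta_j\}\ \text{ for all }j,
\]
and such that exactly $k-m$ of the $\theta_j$ are negative and exactly $\nu$ vanish. Rank conditions are conditions on minors, so $S$ is a sign set. By Lemma~\ref{coarse} there are exactly $5m$ eigenvalues in $(\frac12,\frac32)$. Hence $\theta_j=\mu_{m+j}-1$ on $S$.

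Thus distinct points of $S$ near $(\infty,0)$ give distinct solutions of type $(k,\nu)$. Every sequence of that type concentrating at $\bx^0$ eventually lies in $S$ and tends to $(\infty,0)$.

\emph{Step 2: proof of} (ii). If such a sequence exists, then $S$ contains an arc, by Proposition~\ref{cells}. Along the arc, $\epsilon$ and the $\theta_j$ belong to $\mathbb F$, by Lemma~\ref{eval}. The function $\epsilon(s)$ is positive and tends to $0$, so $\epsilon'(s)<0$ for large $s$. The arc is therefore a branch parametrized by $\epsilon$, and \eqref{hardy} gives (ii).

\emph{Step 3: a local alternative.} Let $\mathfrak m$ be the weak limit of $u_\epsilon^4\,dx$ along a sequence of solutions with $\epsilon\to0$. We claim that one of the following holds.
\begin{enumerate}
\item[(A$'$)] There are finitely many disjoint branches of type $(k,\nu)$, parametrized by small $\epsilon$ and with limit $\mathfrak m$, whose union eventually contains every sequence of that type with limit $\mathfrak m$.
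\item[(B$'$)] For every small $\epsilon$ there are uncountably many solutions of type $(k,\nu)$.
\end{enumerate}
Suppose first that the sequence concentrates. Then (A) for $S$ gives (A$'$). In case (B), let $[s_0,\infty)$ be the common half-line, with $s_0$ large. For some $\epsilon_1>0$, uncountably many of the arcs have $\epsilon(s_0)>\epsilon_1$. Each of them contains a solution for each $\epsilon<\epsilon_1$, which gives (B$'$).

Otherwise the sequence is bounded in $L^\infty$, by Lemma~\ref{KL}. Then $\mathfrak m=u_0^4\,dx$, and all sequences with this limit converge smoothly to $u_0$. Sobolev's inequality gives $u_0\not\equiv0$, so $u_0$ is a positive solution with $\epsilon=0$. We repeat the argument with
\[
\epsilon=1/s,\qquad z=u\in H^4\cap H^1_0(\Om),\qquad\mathscr F=\Delta u+u^3+u/s,
\]
and with one variable $\theta_j$ for each of the $\nul(u_0)$ eigenvalues near $1$. The map $\mathscr F$ is tame with Fredholm limit, and its zeros near $u_0$ are positive, as before. This proves the claim.

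\emph{Step 4: proof of} (i). By Lemmas~\ref{KL} and \ref{coarse}, every sequence with $\epsilon\to0$ has a subsequence along which $\int u^4$ and $\ind(u)+\nul(u)$ are bounded. So these quantities are uniformly bounded for small $\epsilon$, and it suffices to treat one type.

If (B$'$) holds for some $\mathfrak m$, the number of solutions is infinite for all small $\epsilon$. This cannot happen for $\nu=0$, because nondegenerate solutions are isolated in the separable space $H^1_0(\Om)$.

Suppose that (A$'$) holds for all $\mathfrak m$. The set $\mathfrak M$ of limits of sequences of type $(k,\nu)$ is compact and metrizable in the weak topology. If it were infinite, there would be $\mathfrak m_n\to\mathfrak m$ in $\mathfrak M$ with $\mathfrak m_n\ne\mathfrak m$. Choose a late term from a sequence with limit $\mathfrak m_n$, for each $n$. This yields a sequence with limit $\mathfrak m$ that avoids the branches with limit $\mathfrak m$, contrary to (A$'$). So $\mathfrak M$ is finite. Hence, for small $\epsilon$, the solutions of type $(k,\nu)$ are exactly those on finitely many disjoint branches.
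\end{proof}

\section{Morse indices and the threshold case}\label{S5}

Consider a branch $u=u_s$ from Step 2 of the last proof. A dot denotes the derivative in $s$ along it. Put $N=\int_\Om u^2$, and let $\ell(W)=\int_\Om uW$ for $W\in Y$. Then $\ell=\frac12\,d\!\int\Psi^2$. By \eqref{mass}, in the coordinates $(s,t,\bx)$,
\begin{equation}\label{ell}
N\sim16\pi^2\rho^2s,\qquad\ell=-N\big(ds+o(1)\big).
\end{equation}

\begin{lem}\label{slope}
For large $s$ we have $\dot\epsilon<0$, and there is $y\in Y$ with
\[
F''(y,\cdot)=\dot\epsilon\,\ell,\qquad\ell(y)=-(1+o(1))N .
\]
\end{lem}

\begin{proof}
We saw that $\dot\epsilon<0$, and $\dot\epsilon\to0$ by \eqref{hardy}. With $n$ the outer normal, the Poho\v zaev identity reads
\[
\epsilon N=\frac12\int_{\partial\Om}(x\cdot n)(\partial_nv_0)^2 .
\]
The right side is a holomorphic function of $z$. So $N\in\mathbb F$ by Lemma~\ref{eval}, and $\dot N/N\to-2$ by \eqref{hardy} and \eqref{ell}.

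Fix a large $s$. The difference quotients $w_h=(u_{s+h}-u_s)/h$ satisfy
\[
-\Delta w_h=\big(u_{s+h}^2+u_{s+h}u_s+u_s^2+\epsilon(s)\big)w_h+\frac{\epsilon(s+h)-\epsilon(s)}h\,u_{s+h}.
\]
They converge near $\partial\Om$ as $h\to0$, because $v_0$ is $C^1$ in $s$. If they were unbounded in $H_0^1$, a subsequence of $w_h/\|w_h\|$ would converge strongly to a nonzero solution of the linearized equation that vanishes near $\partial\Om$. This contradicts unique continuation. So a subsequence of $w_h$ converges weakly to some $\dot u$, with
\[
Q(\dot u,g)=\dot\epsilon\int ug\quad(g\in H_0^1),\qquad\int u\dot u=\tfrac12\dot N .
\]
Write $\dot u=y+x\in Y\oplus X$. Proposition~\ref{compare} gives the first identity of the lemma. Since $\|u\|_{4/3}=O(\rho)$, \eqref{infsup} gives $\|x\|=O(|\dot\epsilon|\rho)$. Hence $\int ux=o(\rho^2)=o(N)$, which gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
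(i) Suppose that \eqref{morse} fails along a subsequence, which we may take of constant type. Then it fails along a branch as above, of the same type and concentrating at $\bx^0$.

By Lemma~\ref{slope}, $Y=\R y\oplus\ker\ell$. This decomposition is orthogonal for $F''$, and $F''(y,y)=\dot\epsilon\,\ell(y)>0$. By \eqref{ell}, $\ker\ell$ converges to $\{ds=0\}$. By \eqref{Hess}, the restriction of $\rho^{-2}F''$ to $\ker\ell$ converges to a positive multiple of $D^2J_0(t^0,\bx^0)$. By Lemma~\ref{analytic}, this limit has $m-1+n_+(\cH)$ positive and $n_-(\cH)$ negative eigenvalues. Therefore
\[
n_+(F'')\ge m+n_+(\cH),\qquad n_-(F'')\ge n_-(\cH).
\]
Since $\dim Y=5m$, Proposition~\ref{compare} now gives \eqref{morse} along the branch, a contradiction.

(ii) The first assertion follows from (i). For uniqueness, take two sequences with the same $\epsilon$. By Lemma~\ref{crit} they correspond to critical points of $F$, with scale parameters $s_1\le s_2$.

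For $s\in[s_1,s_2]$, \eqref{F} shows that $\rho^{-2}\nabla_{(t,\xi)}F$ converges in $C^1$ to a multiple of $\nabla J_0$, and $D^2J_0(t^0,\bx^0)$ is invertible. So $F(s,\cdot)$ has a unique critical point $(t(s),\bx(s))$ near $(t^0,\bx^0)$, and this point converges to $(t^0,\bx^0)$. Put $f(s)=F(s,t(s),\bx(s))$.

The critical points of $f$ give solutions, and any sequence of these concentrates at $\bx^0$. By (i), for small $\epsilon$, at each of them $F''$ has one more positive eigenvalue than its $(t,\bx)$-block. Thus $f''>0$ at every critical point of $f$. Such a function has at most one critical point on an interval. So $s_1=s_2$, and the two solutions coincide.

(iii) Let $B$ be a small closed ball about $\bx^0$ and let $\epsilon_1$ be small. On $[0,\epsilon_1]\times B$, the real analytic function $|\nabla\Lambda_\epsilon|^2+(\det D^2\Lambda_\epsilon)^2$ vanishes only where $\epsilon=0$. By \L ojasiewicz's inequality \cite[Theorem 6.4]{BM}, it is at least $c\epsilon^{2K}$ for some $K$.

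At $\bx_\epsilon$ the gradient is $O(\gamma)$, which is exponentially small. So all eigenvalues of $D^2\Lambda_\epsilon(\bx_\epsilon)$, and hence of $\mathcal B_\epsilon$, have modulus at least $c\epsilon^K$. They dominate the error in \eqref{tra}. Also $\mathcal S_\epsilon\ge c\epsilon\Id$, so the eigenvalues in \eqref{dil} exceed $1$. Hence $\nul(u_\epsilon)=0$ and $\ind(u_\epsilon)=m+n_-(D^2\Lambda_\epsilon(\bx_\epsilon))$. Newton's method gives a critical point $\bx_\epsilon^*=\bx_\epsilon+O(\gamma\epsilon^{-K})$, at which the Hessian has the same inertia.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Lambda(\bx^0)=0$. Then $m\ge2$, since $\tau_0>0$. The \L ojasiewicz gradient inequality \cite[Proposition 6.8]{BM} gives $|\Lambda|\le C|\nabla\Lambda|$ near $\bx^0$. By \eqref{balance}, $\nabla\Lambda(\bx_\epsilon)=O(\epsilon+\gamma)$, and then $\epsilon s=O(\epsilon+\gamma)$. Thus $\epsilon=O(\rho^2)$. This bound is also contained in \cite{KL}.

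\emph{The first eigenvalue.} Recall $Q'=\langle\cdot,\cdot\rangle-\frac13D$, and note that $Q'(u,g)=\frac23\epsilon\int ug$. Write $u=w+x$, where $w$ is a first eigenfunction and $x\perp w$. The limit of $\mathcal A_\epsilon$ is congruent to $M_0(\bx^0)$, whose second eigenvalue is positive. So $\mu_2-\frac13\ge c\rho^2$ by \eqref{amp}, and
\[
c\rho^2\|x\|^2\le Q'(x,x)=Q'(u,x)\le C\epsilon\rho\|x\| .
\]
Hence $\|x\|\to0$ and $Q'(x,x)=O(\epsilon^2)=O(\epsilon\rho^2)$. Therefore
\[
(\mu_1-\tfrac13)D(w,w)=\tfrac23\epsilon\int u^2+O(\epsilon\rho^2),\qquad D(w,w)\to3mA .
\]
With \eqref{mass}, this is \eqref{mu1}.

\emph{The eigenvalues near $1$.} Let $\one=(1,\dots,1)$, which is the vector $-\partial_s$ in the coordinates $\log\delta_i$. Apply Lemma~\ref{schur} with $\mathsf A$ the restriction of \eqref{HessS} to $\one^\perp$. The remaining directions are $\mathbf n=\one/\sqrt m$ and the translations. Now $\alpha=c\rho^2$, $\mathsf B=O(\rho^3)$ and $\mathsf C=O(\rho^2\gamma)$. Since $\mathcal S_\epsilon\one=O(\gamma)$, we obtain \eqref{dil} for $j\ge2$.

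In \eqref{Hess} the entry $2\beta$ is now absorbed by the error. So, up to that error, eliminating $\one^\perp$ is the same as eliminating $t$. This gives
\[
\mathsf C'=\frac{c_3^2}2\begin{pmatrix}O(\rho^2\gamma)&O(\rho^3\gamma)\\O(\rho^3\gamma)&\rho^4(\mathcal B_\epsilon+O(\gamma))\end{pmatrix}.
\]
Weyl's inequality and \eqref{relative} yield \eqref{tra0}.

\emph{The common dilation.} Let $\cH$ be invertible. By Theorem~\ref{T4}(ii), $\mathsf F$ is invertible and our sequence eventually lies on a branch to which Lemma~\ref{slope} applies. Let $\mathsf C''$ be the lower right block of $\mathsf C'$. By \eqref{tra0}, $\prod_jg_1(\hat\mu_j-1)\sim\det\mathsf C''$. By Lemma~\ref{schur} and \eqref{relative}, the same product with the extra factor $g_1(\mu_*-1)$ is asymptotic to $\det\mathsf C'$. Hence
\begin{equation}\label{det}
g_1(\mu_*-1)\sim\frac{\det\mathsf C'}{\det\mathsf C''}=\frac1{\mathbf n^T\mathsf F^{-1}\mathbf n}.
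\end{equation}

Let $\mathfrak q\ne0$ be the Schur complement of the $(t,\bx)$-block in \eqref{Hess}; then $\mathfrak q=O(\rho^2\gamma)$. Let $\omega=\omega_s\,ds+\omega'$ be a covector whose $(t,\bx)$-part satisfies $|\omega'|\le C|\omega_s|$. Block inversion gives
\[
(F'')^{-1}(\omega,\omega)=\mathfrak q^{-1}\big(\omega_s+O(\gamma|\omega'|)\big)^2+O(\rho^{-2}|\omega'|^2)\sim\omega_s^2/\mathfrak q .
\]
Take first $\omega=\ell$. By Lemma~\ref{slope} the left side is $\ell(y)/\dot\epsilon\sim N/|\dot\epsilon|$, so \eqref{ell} gives $\mathfrak q\sim|\dot\epsilon|N$. Next take $\omega=m^{-1/2}\sum_id\log\delta_i$, for which $\omega_s=-\sqrt m$. This gives $\mathbf n^T\mathsf F^{-1}\mathbf n\sim m/\mathfrak q$. By \eqref{det},
\[
\mu_*-1\sim\frac{|\dot\epsilon|N}{mg_1}\sim\frac5{2m}\,\rho^2s\,|\dot\epsilon| .
\]
Finally, $\epsilon\sim c\rho^as^b$ along the branch, and $a\ge2$ because $\epsilon=O(\rho^2)$. By \eqref{hardy}, $s|\dot\epsilon|\sim as\epsilon\sim\epsilon\log(1/\epsilon)$. This proves \eqref{mustar}.
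\end{proof}

\begin{Rem}
The following case shows how the dependence on $\epsilon$ can be used when nothing is known about $\cH$. Let $0\in\Om=-\Om$, and suppose that the first Dirichlet eigenfunction $\varphi$, normalized in $L^2$, has invertible Hessian at $0$. The function $\det D^2\tau_\epsilon(0)$ is analytic on $[0,\lambda_1(\Om))$. The pole of $G_\epsilon$ gives
\[
(\lambda_1(\Om)-\epsilon)D^2\tau_\epsilon(0)\to-2\varphi(0)D^2\varphi(0)\qquad\text{as }\epsilon\to\lambda_1(\Om).
\]
So this determinant vanishes to at most finite order at $\epsilon=0$. An even one-bubble solution has $\xi_\epsilon=0$. By \eqref{tra} and \eqref{dil}, it is nondegenerate for small $\epsilon$, with index $1+n_-(D^2\tau_\epsilon(0))$, whether or not $D^2\tau_0(0)$ is invertible.
\end{Rem}

\end{document}
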